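\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QP}{\widehat{\Box^{\mathrm{QP}}_{1}}}
\newcommand{\fbqp}{\mathrm{FBQP}}
\newcommand{\bqp}{\mathrm{BQP}}
\newcommand{\PC}{\tilde{\mathbb{C}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\QRec}{\op{QRec}}
\newcommand{\Branch}{\op{Branch}}
\newcommand{\Lift}{\op{Lift}}
\newcommand{\Sweep}{\op{Sweep}}
\newcommand{\Skip}{\op{Skip}}
\newcommand{\Half}{\op{Half}}
\newcommand{\REV}{\op{REV}}
\newcommand{\SWAP}{\op{SWAP}}
\newcommand{\NOT}{\op{NOT}}
\newcommand{\Copy}{\op{Copy}}

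\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Schematic Characterization\\[1mm]
of Quantum Polynomial Time}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yamakami characterized quantum polynomial time by the quantum functions generated from a few gates by composition, branching, and quantum recursion. We give a short proof of this characterization, with the original schemata, padding, and output formats. The proof rests on the observation that every such function can be confined to the second half of its register. That half simulates a quantum Turing machine, the answer is added bitwise to the first half, and the simulation is undone. The construction consists of five formulas, never parses the headers of the padded input, and gives the ordinary and the garbage-free forms of the theorem together. The published statement needs two amendments: the error bound must be positive, and the converse implications require the output length to be computable in quantum polynomial time. We show that the theorem is false without the second one.

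\smallskip
\noindent{\sf Key words:} quantum function, schematic definition, quantum recursion, quantum Turing machine, polynomial-time computability
\end{abstract}

\section{Background, Motivation, and the Main Results}

Quantum polynomial time is usually defined by quantum Turing machines (QTMs) \cite{BV97} or by uniform families of quantum circuits \cite{Yao93,NO02}. Yamakami \cite{Yam20} found a third description, in the style of recursion theory. His class $\QP$ is generated from five initial quantum functions by three construction rules. His main theorem \cite[Theorem 4.1]{Yam20} says that a function $f$ is in $\fbqp$ exactly when some $\QP$-function produces $f(x)$ from a padded copy of $x$ with high probability, and that this can be done without leaving garbage. Several later characterizations of $\fbqp$ derive their completeness from this theorem \cite{HPS23,CHPV25,CHPV26}.

The hard part is to simulate a QTM by the schemata. The proof in \cite{Yam20} encodes the input in eight stages, searches the tape for a head marker at every step, and decodes the result in several more stages. The garbage-free form needs further encoding and copying routines.

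The closest later work is by Osipov. He proves the ordinary form with a prefix-free output, using only one-qubit recursion \cite[Theorem 3.1]{Osi26a}. His compiler nests recursions to depth four for a transition, eight for extracting the output, and ten overall, and a garbage-free variant has depth twelve. In \cite{Osi26b} he lowers the depth to the optimal value two. These results obey syntactic restrictions that we do not impose. Our comparison with them rests on the descriptions in their opening sections; we have not examined the two compilers line by line.

Three observations shorten the proof.

\smallskip
1) \emph{A $\QP$-function can be confined to the second half of the register} (Lemma \ref{half}). In Yamakami's input formats this half is simply $0\cdots01x$. Both required outputs arise by adding a suitable string, bit by bit, to the front of the input. One lemma (Lemma \ref{key}) therefore gives both forms of the theorem, and the headers are never read.

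2) \emph{The head can stay in place while the tape rotates.} A step of the machine is then a gate, a controlled rotation, and another gate. There are no head markers and no search.

3) \emph{Quantum recursion is already a while loop.} Each round takes one qubit of unused tape, records in it whether the machine has halted, and recurses if it has not. No counter is needed.

\smallskip
The entire construction is given by formulas (\ref{load})--(\ref{G}). From the literature it takes only standard facts about machines and gates, stated in Section \ref{notation}. It uses no lemma of \cite{Yam20,Osi26a,Osi26b}.

Our statement differs from the published one in two places. First, \cite{Yam20} allows the error bound $\varepsilon=0$. This would give an error-free quantum polynomial-time algorithm for every language in $\bqp$, which is not known to exist. The amplification argument of \cite{Yam20} does not reach this case, and we do not prove it. Second, a register that begins with $f(x)$ does not reveal where $f(x)$ ends, and for this reason the published converse implications are false (Proposition \ref{counter}). We add the weakest hypothesis that repairs them. Osipov \cite{Osi26a} already took $\varepsilon>0$ and pointed out the ambiguity of the output. For positive error, every implication of the published theorem is either proved or refuted below.

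Several ingredients are borrowed. The rotations, the skipping rule, and the formula for inverses come from \cite{Yam20}. Erasing the direction of a move by an orthogonal splitting of the state space is the idea behind the unidirection lemma of \cite{BV97}. Moving the tape instead of the head is folklore, and circular tapes are used for QTMs in \cite{MW19,GB21}. The compute--copy--uncompute method is due to Bennett \cite{Ben73} and, with bounded error, to \cite{BBBV97}. Lemma \ref{gates} is standard and also appears in \cite{Osi26a}. Lemma \ref{sound} merges recursive calls as in \cite{HPS23,Osi26a}. An interleaving that doubles recursion widths, as in the proof of Lemma \ref{half}, is used for a different purpose in \cite{Osi26a}.

Section \ref{schemata} recalls the schemata and derives our tools. Section \ref{main} reduces the theorem to the key lemma, which is proved in Section \ref{keyproof}. Section \ref{scope} concerns the exact scope of the statement and is not needed for its proof.

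\section{Fundamental Notions and Notation}\label{notation}

\subsection{Numbers, Strings, and Gates}

For a binary string $y=y_1\cdots y_m$, let $y^R$ be its reversal and let $\tilde y=0y_1\,0y_2\cdots0y_m\,11$. If $|y|\le|z|$, then $z\oplus y$ is obtained by adding $y$ bitwise modulo $2$ to the \emph{first} $|y|$ bits of $z$. The \emph{second half} of a string or register of length $N$ consists of its last $\lceil N/2\rceil$ positions, and the \emph{first half} is the rest. For a state $\ket\psi$, the number $\|\langle y|\psi\rangle\|^2$ is the probability of observing $y$ in its first $|y|$ qubits. Polynomials have coefficients in $\mathbb N$.

Let $\PC$ be the set of complex numbers that can be approximated within $2^{-k}$ in time polynomial in $k$. It is a field, closed under conjugation, square roots, exponentials, and taking arguments (see \cite{Ko91}).

Every unitary on $k$ qubits is a product of one-qubit unitaries, each controlled by a fixed value of the other $k-1$ qubits \cite[Section 4.5]{NC00}. The factors are found by field operations, conjugation, and square roots. Hence they have entries in $\PC$ if the given unitary does.

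\subsection{Quantum Turing Machines and Circuits}

We use the machines of \cite{BV97}. A QTM has a finite set $Q$ of states, with distinct initial and final states $q_0$ and $q_f$, and one two-way infinite tape over an alphabet $\Gamma\supseteq\{0,1,\#\}$, where $\#$ is the blank. In state $q$ and scanning $\sigma$, it enters $q'$, writes $\tau$, and moves in direction $d$ with amplitude $\delta(q,\sigma,q',\tau,d)\in\PC$. Here $d=0$ means right and $d=1$ means left. The resulting time-evolution operator $U$ must be unitary.

The input begins at the start cell. The machine \emph{halts at time $t$} if all configurations in its superposition are final at time $t$ and none is final earlier. It is \emph{stationary} if the head is then on the start cell. The output extends from that cell to the first blank on its right. A function on $\{0,1\}^*$ is in $\fbqp$ if a polynomial-time stationary QTM outputs its value with probability at least $2/3$. We use three standard facts.

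\begin{itemize}
\item[(F1)] The class $\fbqp$ is unchanged if $2/3$ is replaced by any constant in $(1/2,1)$, or if the multi-tape machines of \cite{Yam20} are allowed \cite{BV97,BBBV97,Yam99,NO02}. The proof in \cite{Yam20} also starts from such a reduction.

\item[(F2)] A function is in $\fbqp$ if and only if it is computed with probability at least $2/3$ by a polynomial-time classical algorithm that may build, run, and measure circuits over a fixed finite set of gates with entries in $\PC$ \cite{Yao93,BV97,NO02}. In particular, $\fbqp$ is closed under polynomial-time pre- and post-processing.

\item[(F3)] Put $\ket{v_{q,\sigma,\tau,d}}=\sum_{q'}\delta(q,\sigma,q',\tau,d)\ket{q'}$. Since $U$ is unitary, the vectors $\sum_{\tau,d}\ket\tau\ket d\ket{v_{q,\sigma,\tau,d}}$, indexed by $(q,\sigma)$, are orthonormal, and the two spaces $W_d=\mathrm{span}_{q,\sigma,\tau}\{\ket{v_{q,\sigma,\tau,d}}\}$ for $d=0,1$ are orthogonal \cite[Theorem 5.3]{BV97}.
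\end{itemize}

\section{The Schematic Definition}\label{schemata}

\subsection{Definition of $\QP$-Functions}

A \emph{quantum function} acts linearly on $N$ qubits for each $N\ge1$.

\begin{definition}[\cite{Yam20}]
The class $\QP$ is generated by the following schemata.
\begin{enumerate}
\item[I.] The initial functions are the identity $I$; the gates $\NOT$, $\op{PHASE}_\theta=\mathrm{diag}(1,e^{i\theta})$, and $\op{ROT}_\theta=\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$ on the first qubit, for $\theta\in[0,2\pi)\cap\PC$; and $\SWAP$, which exchanges the first two qubits and is the identity if $N=1$.

\item[II.] Composition forms $g\circ h$.

\item[III.] Branching forms $\Branch[g_0,g_1]$. It is the identity if $N=1$, and otherwise maps $\ket b\ket\psi$ to $\ket b\,g_b\ket\psi$.

\item[IV.] For $t\ge k\ge1$ and $S\subseteq\{0,1\}^k$, quantum recursion forms $F=k\QRec_t[g,h,u\,|\,S]$. It equals $g$ if $N\le t$ and $h\circ D\circ u$ otherwise. Here, for $|s|=k$, the map $D$ sends $\ket s\ket\psi$ to $\ket s\,F\ket\psi$ if $s\in S$ and fixes it if $s\notin S$.\footnote{In the notation of \cite{Yam20}, $S=\{s: f_s=F\}$. That paper also permits $t<k$, in which case $D$ is read as the identity on at most $k$ qubits. This adds nothing, since the same function is obtained with threshold $k$ and base function $1\QRec_t[g,h,u\,|\,\emptyset]$.}
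\end{enumerate}
\end{definition}

We write $g^j$ for a $j$-fold composition. The function $\Lift[g]=\Branch[g,g]$ applies $g$ behind the first qubit, and its $j$-fold nesting $\Lift^j[g]$ applies $g$ behind the first $j$ qubits.

\subsection{Basic Properties}

\begin{lemma}\label{inverse}
Every $\QP$-function is unitary at each length, and its inverse is in $\QP$.
\end{lemma}

\begin{proof}
Use induction on the construction. Schemata I--III are immediate. For Scheme IV, induction on $N$ shows that $F$ is unitary with inverse $k\QRec_t[g^{-1},u^{-1},h^{-1}\,|\,S]$.
\end{proof}

\begin{lemma}\label{gates}
Let $V$ be an isometry from a subspace of the space of $k$ qubits into that space. Suppose that some spanning vectors of the subspace, and their images, have entries in $\PC$. Then some $\QP$-function applies a unitary extension of $V$ to the first $k$ qubits whenever $N\ge k$.
\end{lemma}

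\begin{proof}
The Gram--Schmidt process extends $V$ to a unitary over $\PC$. Factor it into controlled one-qubit unitaries. A one-qubit unitary has the form $e^{i\alpha}\op{PHASE}_\beta\circ\op{ROT}_\theta\circ\op{PHASE}_\gamma$, and the scalar $e^{i\alpha}$ is $(\NOT\circ\op{PHASE}_\alpha)^2$. The operations $\Branch[\cdot,I]$ and $\Branch[I,\cdot]$ add controls, and the functions $\Lift^j[\SWAP]$ reorder the $k$ qubits.
\end{proof}

We call the functions supplied by Lemma \ref{gates} \emph{gates}.

\subsection{Construction of Auxiliary Quantum Functions}

Two special cases of recursion will be useful:
\[
\Sweep_k[u]=k\QRec_k[u,I,u\,|\,\{0,1\}^k],\qquad
\Skip[g]=1\QRec_1[I,I,\Branch[I,g]\,|\,\{0\}].
\]
The first applies $u$, sets the first $k$ qubits aside, and repeats on the rest until nothing remains. The second maps $\ket{0^j1}\ket\psi$ to $\ket{0^j1}\,g\ket\psi$ and fixes $\ket{0^j1}$, by induction on $j$. In particular, on a string $z_1\cdots z_N$ we have
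\[
\begin{array}{ll@{\qquad}ll}
L=\Sweep_1[\SWAP]: & z_2\cdots z_Nz_1, & R=L^{-1}: & z_Nz_1\cdots z_{N-1},\\[1mm]
\REV=\Sweep_1[R]: & z_N\cdots z_2z_1, & \op{Fold}=\Sweep_2[R]: & z_Nz_1z_{N-1}z_2\cdots.
\end{array}
\]

\begin{lemma}\label{half}
For each $g\in\QP$ there is a function $\Half[g]\in\QP$ that applies $g$ to the second half of the register and the identity to the first half.
\end{lemma}

\begin{proof}
We first build a function $g'$ that applies $g$ to the odd-numbered qubits. Leave $I$, $\NOT$, $\op{PHASE}_\theta$, and $\op{ROT}_\theta$ unchanged, and set
\begin{align*}
\SWAP'&=\SWAP\circ\Lift[\SWAP]\circ\SWAP, & (g\circ h)'&=g'\circ h',\\
\Branch[g,h]'&=\Branch[\Lift[g'],\Lift[h']], & k\QRec_t[g,h,u\,|\,S]'&=(2k)\QRec_{2t}[g',h',u'\,|\,S'],
\end{align*}
where $S'=\{s_1\cdots s_{2k}: s_1s_3\cdots s_{2k-1}\in S\}$. The length tests agree, because there are at most $t$ odd-numbered qubits exactly when $N\le2t$. Removing $2k$ qubits preserves the parity of the remaining positions. So $g'$ acts as claimed, by induction on the construction and, for recursion, on $N$.

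Now $\op{Fold}$ places the second half, reversed, on the odd-numbered positions. Hence we may take $\Half[g]=\op{Fold}^{-1}\circ(\REV\circ g\circ\REV)'\circ\op{Fold}$.
\end{proof}

\section{The Characterization of FBQP}\label{main}

Let $f$ be a function on $\{0,1\}^*$ and $p$ a polynomial. With $n=|x|$ and $m=|f(x)|$, the input and output strings of \cite{Yam20} are
\begin{align*}
\phi^p(x)&=0^n1\;0^{p(n)}1\;0^{11p(n)+6}1\;x,\\
\phi^{p,f}(x)&=0^{2m}11\;0^{m+1}1\;\phi^p(x),\\
\Psi_{f(x)}&=f(x)\;0^{m+1}1\;0^{m+1}1\;\phi^p(x).
\end{align*}
We say that $f$ satisfies the \emph{length condition} if $x\mapsto1^{|f(x)|}$ is in $\fbqp$.

\begin{theorem}[Main Theorem]\label{theorem}
Let $f$ be a polynomially bounded function on $\{0,1\}^*$, and consider these statements.
\begin{enumerate}
\item $f\in\fbqp$.
\item For each $\varepsilon\in(0,1/2)$ there are $g\in\QP$ and a polynomial $p$ such that, for all $x$, we have $|f(x)|\le p(|x|)$ and $\|\bra{f(x)}g\ket{\phi^p(x)}\|^2\ge1-\varepsilon$.
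\item For each $\varepsilon\in(0,1/2)$ there are $g\in\QP$ and a polynomial $p$ such that, for all $x$, we have $|f(x)|\le p(|x|)$ and $|\bra{\Psi_{f(x)}}g\ket{\phi^{p,f}(x)}|^2\ge1-\varepsilon$.
\end{enumerate}
Statement 1 implies Statements 2 and 3. Under the length condition, the three statements are equivalent.
\end{theorem}

Statement 1 itself implies the length condition, so no weaker hypothesis can give the converses. The condition holds trivially for characteristic functions of languages.

We split the proof into two lemmas.

\begin{lemma}\label{sound}
For each $g\in\QP$, a circuit that applies $g$ to $N$ qubits can be built in time polynomial in $N$. It uses a fixed finite set of gates with entries in $\PC$, and ancillas that start and end in $\ket0$.
\end{lemma}

\begin{proof}
By induction on the construction, we build circuits for $g$ controlled by one extra qubit $b$. An initial function needs at most one gate, and composition is concatenation. For $\Branch[g_0,g_1]$ and each $i\in\{0,1\}$, compute into an ancilla whether $b=1$ and the first qubit is $i$. Run $g_i$ on the remaining qubits under the control of this ancilla, and then erase the ancilla.

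For $F=k\QRec_t[g,h,u\,|\,S]$, use the controlled $g$ if $N\le t$. Otherwise run the controlled $u$, and compute into an ancilla whether $b=1$ and the first $k$ qubits lie in $S$. Run $F$ \emph{once} on the other $N-k$ qubits under the control of this ancilla. Erase the ancilla, which is possible since $b$ and the first $k$ qubits have not changed, and run the controlled $h$. The cost at length $N$ exceeds the cost at length $N-k$ by a polynomial, so it is polynomial.
\end{proof}

\begin{lemma}[Key Lemma]\label{key}
Let $\mu\in\fbqp$ and $\varepsilon\in(0,1/2)$. There are $G\in\QP$ and a polynomial $r$, with $|\mu(x)|\le r(|x|)$ for all $x$, such that
\[
|\bra{z\oplus\mu(x)}G\ket z|^2\ge1-\varepsilon
\]
for every string $z$ whose second half has the form $0^j1x$ with $j\ge r(|x|)$.
\end{lemma}

We postpone the proof of Lemma \ref{key} to Section \ref{keyproof} and first deduce the theorem.

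\begin{proof}[Proof of Theorem \ref{theorem}]
(1 $\Rightarrow$ 2, 3) Define two masks: let $\mu_2(x)$ be the bitwise sum of $f(x)$ and the first $m$ bits of $0^n10^m$, and let $\mu_3(x)=f(x)0^m1$. Both are in $\fbqp$ by (F2). For Statement $i$, apply Lemma \ref{key} to $\mu_i$ and take $g=G$ and $p=r$. Then $m\le p(n)$.

Both $\phi^p(x)$ and $\phi^{p,f}(x)$ have the form $w\,0^{11p(n)+6}1x$ with $n+p(n)+2\le|w|\le n+4p(n)+6$. The upper bound puts $w$ inside the first half. The lower bound then shows that the second half is $0^j1x$ with $j\ge6p(n)+4$. So the lemma applies. It gives the two statements, because
\[
\phi^p(x)\oplus\mu_2(x)\ \text{ begins with } f(x),
\qquad\text{and}\qquad
\phi^{p,f}(x)\oplus\mu_3(x)=\Psi_{f(x)}.
\]

(2 or 3 $\Rightarrow$ 1) Take $g$ and $p$ for $\varepsilon=1/6$. By the length condition and (F1), we can compute $m$ with error at most $1/6$. Prepare $\phi^p(x)$ or $\phi^{p,f}(x)$, run the circuit of Lemma \ref{sound}, and measure the first $m$ qubits. The result is $f(x)$ with probability at least $2/3$, so $f\in\fbqp$ by (F2).
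\end{proof}

With the prefix-free output of \cite{Osi26a}, no side condition is needed.

\begin{corollary}
A function $f$ is in $\fbqp$ if and only if $x\mapsto\widetilde{f(x)}$ satisfies Statement 2.
\end{corollary}

\begin{proof}
If $f$ is in $\fbqp$, so is $x\mapsto\widetilde{f(x)}$, and the theorem applies. Conversely, run the circuit of Lemma \ref{sound}, measure all qubits, and read pairs of bits up to the first pair $11$.
\end{proof}

\section{Proof of the Key Lemma}\label{keyproof}

\subsection{The Simulating Function}

By (F1) and (F2), some stationary QTM $M$ outputs $\mu(x)$ on input $x^R1$ with probability at least $1-\varepsilon/4$. It halts within $T=T(n)$ steps, where $n=|x|$ and $T$ is a polynomial. Give its states distinct $a$-bit codes $\hat q$ and its tape symbols distinct $c$-bit codes $\hat\sigma$, with
\[
\hat q_0=0^a,\qquad \hat\#=0^c,\qquad \hat1=0^{c-1}1.
\]

Put $B=n+T+1$. Throughout the computation, every nonblank cell is at distance less than $B$ from the head. Consider a configuration $\gamma$ with state $q$ and with symbol $\sigma_i$ at offset $i$ from the head. Put $s=a+c(B+1)$. For $\ell\ge2s$, the \emph{code of $\gamma$ of length $\ell$} is
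\[
[\gamma]_\ell=\hat q\;\hat\sigma_{-1}\hat\sigma_{-2}\cdots\hat\sigma_{-B}\;0\cdots0\;\hat\sigma_B\cdots\hat\sigma_1\hat\sigma_0 ,
\]
where the middle zeros make up the length. We extend this notation linearly to superpositions of configurations. Let $r(n)=2s+T$. Since $\mu(x)$ is a possible output of $M$, we have $|\mu(x)|\le B\le r(n)$.

The whole construction follows. The gates $X$, $V$, $E$, and $K$ are specified in the subsections that verify the formulas.
\begin{align}
\op{Load}&=\Skip[\Sweep_c[X]]\circ\REV\circ\Sweep_c[R],\label{load}\\
\op{Step}&=E\circ\Branch[\Lift^a[R^c],\Lift^a[L^c]]\circ L^c\circ V\circ R^c,\label{step}\\
\op{Run}&=1\QRec_1[I,\,I,\,\op{Step}\circ R\circ\Half[L]\;|\;\{0\}],\label{run}\\
\Copy&=(c+1)\QRec_{c+1}[I,\,L^c,\,K\circ R^c\;|\;\{\hat00,\hat01,\hat10,\hat11\}],\label{copy}\\
G&=C^{-1}\circ\Copy\circ C,\qquad\text{where } C=\Half[\op{Run}\circ\op{Load}].\label{G}
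\end{align}
By Section \ref{schemata}, all these functions are in $\QP$. Fix a string $z$ with first half $w$ and second half $0^j1x$, where $j\ge r(n)$, and let $\ell_0=j+1+n$.

\subsection{Loading the Initial Configuration}

Let $X$ be the gate on $c$ qubits that exchanges $\hat\#$ and $\hat0$ and fixes the other strings. On $0^j1x$, each round of $\Sweep_c[R]$ sets aside the last remaining bit together with $c-1$ leading zeros. There are enough zeros, since $j\ge c(n+1)$. After $\REV$ we therefore have
\[
0\cdots0\;\;0^{c-1}1\;\;0^{c-1}x_1\;\cdots\;0^{c-1}x_n .
\]
Now $\Skip[\Sweep_c[X]]$ applies $X$ to each of the last $n$ blocks and gives $0\cdots0\,\hat1\hat x_1\cdots\hat x_n$. This is $[\gamma_0]_{\ell_0}$, where $\gamma_0$ is the initial configuration of $M$ on $x^R1$.

\subsection{Simulating One Step}

Identify $\ket q$ with $\ket{\hat q}$. By (F3), both maps
\[
\ket{\hat\sigma}\ket0\ket{\hat q}\mapsto\sum_{\tau,d}\ket{\hat\tau}\ket d\ket{v_{q,\sigma,\tau,d}}
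\qquad\text{and}\qquad
\ket d\ket v\mapsto\ket0\ket v\quad(\ket v\in W_d,\ d=0,1)
\]
are isometries, so Lemma \ref{gates} provides gates for them. Let $V$ be the first gate. Let $E$ be the second, followed by the gate that flips the first qubit if the next $a$ qubits hold $\hat q_f$.

Apply (\ref{step}) to $\ket0\ket{[\gamma]_\ell}$, where $\gamma$ occurs before $M$ halts. The factor $R^c$ brings the scanned cell to the front, $V$ performs the transition and records its direction $d$, and $L^c$ returns the cell to the end. The branching then rotates the tape part of the code. If $d=0$, it moves the last cell to the front of that part. If $d=1$, it moves the first cell to the end. Since all cells at distance at least $B$ are blank, this is precisely the effect on the code of moving the head right or left.

In the term indexed by $(\tau,d)$, the state qubits hold a vector of $W_d$. Hence $E$ erases $d$ and writes the halting flag in its place. We obtain
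\begin{equation}\label{onestep}
\op{Step}\,\ket0\ket{[\gamma]_\ell}=\sum_{\gamma'}\bra{\gamma'}U\ket\gamma\;\ket{b(\gamma')}\ket{[\gamma']_\ell},
\end{equation}
where $b(\gamma')$ is $1$ if $\gamma'$ is final and $0$ otherwise.

\subsection{Running the Machine until It Halts}

If $\ell>2s$, then position $\lfloor\ell/2\rfloor+1$ of $[\gamma]_\ell$ holds one of the middle zeros. The function $\Half[L]$ moves it to the end, and $R$ moves it to the front. Thus
\[
R\circ\Half[L]\,\ket{[\gamma]_\ell}=\ket0\ket{[\gamma]_{\ell-1}} .
\]
By (\ref{onestep}) and linearity, each round of (\ref{run}) simulates one step, shortens the code by one qubit, and puts the halting flag in front. The recursion continues on the shortened code exactly when this flag is $0$. As $\ell_0>2s+T$, the condition $\ell>2s$ holds in every round. If $M$ halts at time $t\le T$, it follows that
\[
\ket\xi:=\op{Run}\circ\op{Load}\,\ket{0^j1x}=\ket{0^{t-1}1}\,\ket{[U^t\gamma_0]_{\ell_0-t}} .
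\]

A code does not record the position of the head, but so far we have used only linearity. At time $t$ the head is on the start cell, so distinct configurations of $U^t\gamma_0$ have distinct codes. Writing $\mu(x)=y=y_1\cdots y_k$, we conclude that $\ket\xi=\ket{\xi'}+\ket{\xi''}$, where every string occurring in $\ket{\xi'}$ ends with $\hat\#\hat y_k\cdots\hat y_1$, and $\|\ket{\xi''}\|^2\le\varepsilon/4$.

\subsection{Writing the Output and Removing the Garbage}

Let $K$ be the gate that flips qubit $c+1$ if the first $c$ qubits hold $\hat1$. For all strings $y=y_1\cdots y_k$ and $v$ with $|v|\ge k$, we claim that
\begin{equation}\label{copyeq}
\Copy\,\ket v\ket{\hat\#\hat y_k\cdots\hat y_1}=\ket{v\oplus y}\ket{\hat\#\hat y_k\cdots\hat y_1}.
\end{equation}
Suppose $k=0$. Either the base function $I$ applies, or $R^c$ brings $\hat\#$ to the front, $K$ and the recursive call are inactive, and $L^c$ restores the string. Suppose $k>0$. Then $R^c$ brings $\hat y_1$ to the front, and $K$ adds $y_1$ to the first bit of $v$. The recursive call adds $y_2\cdots y_k$ to the rest of $v$ by induction, and $L^c$ returns $\hat y_1$ to the end. This proves (\ref{copyeq}).

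Return to $y=\mu(x)$, and note that $|y|\le j\le|w|$. Since $C$ acts only on the second half,
\[
C\ket z=\ket w\ket\xi\qquad\text{and}\qquad C\ket{z\oplus y}=\ket{w\oplus y}\ket\xi .
\]
By (\ref{copyeq}), $\Copy\,\ket w\ket{\xi'}=\ket{w\oplus y}\ket{\xi'}$. As $C$ and $\Copy$ are unitary,
\[
\bigl\|G\ket z-\ket{z\oplus y}\bigr\|
=\bigl\|\Copy\,\ket w\ket{\xi''}-\ket{w\oplus y}\ket{\xi''}\bigr\|
\le2\,\|\ket{\xi''}\|\le\sqrt\varepsilon .
\]
So the component of the unit vector $G\ket z$ orthogonal to $\ket{z\oplus y}$ has squared norm at most $\varepsilon$. Lemma \ref{key} follows, and with it Theorem \ref{theorem}. \hfill$\Box$

\section{The Scope of the Theorem and Future Challenges}\label{scope}

\subsection{Functions without the Length Condition}

The published theorem asserts all six implications among Statements 1--3 for every polynomially bounded $f$. We have proved $1\Rightarrow2$ and $1\Rightarrow3$ in this generality. Of the other four, three fail and one holds.

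\begin{proposition}\label{counter}
Without the length condition, the implications $2\Rightarrow1$, $3\Rightarrow1$, and $3\Rightarrow2$ are false.
\end{proposition}

\begin{proof}
Let $A\subseteq\mathbb N$ be undecidable and let $p=2$. Let $f_1(x)$ be the prefix of $0^{|x|}10$ of length $1$ if $|x|\in A$ and of length $2$ otherwise. Then $f_1$ is not computable, yet it satisfies Statement 2 without error, with $g=I$.

Let $f_2(x)$ be $0$ if $|x|\in A$ and $10$ otherwise. A gate with $001100\mapsto000100$ and $000011\mapsto100001$ witnesses Statement 3 without error. The first bit of $f_2(x)$ is not computable. This rules out Statement 1 and, by Lemma \ref{sound}, Statement 2.
\end{proof}

\begin{proposition}
The implication $2\Rightarrow3$ holds without the length condition.
\end{proposition}

\begin{proof}
Take $g$ and $p$ from Statement 2 with error $\varepsilon/2$. Let $J$ flip the second qubit if the first is $0$ and the last is $1$; it is a gate conjugated by $R$. Define
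\begin{align*}
P[u]&=2\QRec_2[I,\,I,\,\Branch[I,\Skip^2[u]]\;|\;\{00,01\}],\\
Y&=2\QRec_2[I,\,P[R],\,J\circ P[L]\;|\;\{00,01\}],\\
Z&=\REV\circ\Half[\Skip^4[\REV\circ\Sweep_1[L]\circ\REV\circ\NOT]]\circ\REV,
\end{align*}
where exponents on $\Skip$ denote nesting. On $\ket{\tilde y\,0^j1}\ket\psi$, the function $P[u]$ applies $u$ to $\ket\psi$. By induction on $|y|$, the function $Y$ maps $0^{2|y|}11\,0^j1\,yv$ to $\tilde y\,0^j1\,yv$. Now let $y=f(x)$. In the state $P[g^{-1}]\circ Y\circ P[g]\,\ket{\phi^{p,f}(x)}$, the string $e=\tilde y\,0^{m+1}1\,\phi^p(x)$ has amplitude $\|\bra yg\ket{\phi^p(x)}\|^2\ge1-\varepsilon/2$, and hence probability at least $1-\varepsilon$.

It remains to check that $Z$ maps $e$ to $\Psi_{f(x)}$. As in the proof of Theorem \ref{theorem}, the middle of $e$ lies in the block $0^{11p(n)+6}$. So the second half of $e^R$ is
\[
0\cdots01\;\;0^{p(n)}1\;\;0^n1\;\;0^{m+1}1\;\;1y_m0\cdots y_10 .
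\]
Here $\Skip^4$ reaches the last $2m+1$ bits. The function $\REV\circ\NOT$ turns them into $0y_1\cdots0y_m0$, and $\Sweep_1[L]$ turns this into $y\,0^{m+1}$. (This sweep is the Josephus selection of \cite[Lemma 2.4]{Osi26b}.) The two remaining reversals place $y\,0^{m+1}$ in the first $2m+1$ positions of $e$ and restore the other positions, which gives $\Psi_{f(x)}$.
\end{proof}

\subsection{Seeking a Narrower Construction}

Our function $G$ nests recursions to depth three, and its recursion widths depend on the tape alphabet of $M$. Osipov \cite{Osi26b} shows that width one and depth two suffice to capture $\fbqp$. We do not know whether Lemma \ref{key}, in which the first half of the input is arbitrary, has an equally short proof under those restrictions.

\end{document}
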